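\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{princ}[thm]{Principle}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sys}[1]{\textup{\textsf{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\sys{Z}}
\newcommand{\B}{\sys{B}}
\newcommand{\T}{\sys{T}}
\newcommand{\Su}{\sys{S}}
\newcommand{\RCAo}{\sys{RCA}_{0}^{\omega}}
\newcommand{\ACAo}{\sys{ACA}_{0}^{\omega}}
\newcommand{\FIVEo}{\Pi_{1}^{1}\sys{-CA}_{0}^{\omega}}
\newcommand{\QFAC}{\sys{QF-AC}}
\newcommand{\SIND}{\Sigma\sys{-IND}}
\newcommand{\IND}{\sys{IND}}
\newcommand{\BOOT}{\sys{BOOT}}
\newcommand{\ENC}{\sys{ENC}^{\omega}}
\newcommand{\BNC}{\sys{BNC}^{\omega}}
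\newcommand{\HBU}{\sys{HBU}}
\newcommand{\HBT}{\sys{HBT}}
\newcommand{\open}{\sys{open}}
\newcommand{\cocode}{\sys{cocode}_{0}}
\newcommand{\BCT}{\sys{BCT}_{[0,1]}}
\newcommand{\PHP}{\sys{PHP}_{[0,1]}}
\newcommand{\NIN}{\sys{NIN}_{[0,1]}}
\newcommand{\ZER}{\sys{ZER}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\di}{\rightarrow}
\newcommand{\asa}{\leftrightarrow}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title[Enumeration, compactness, and independence]{Enumeration, compactness, and independence in higher-order Reverse Mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cousin's lemma, numerical choice, open sets, forcing, Reverse Mathematics}
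\subjclass[2020]{Primary: 03B30, 03F35}

\begin{abstract}
Higher-order Reverse Mathematics has isolated a number of basic third-order principles that second-order comprehension cannot prove.
Among them are Cousin's lemma, the enumeration of countable sets, the coding of open sets, numerical choice, and the Baire category theorem.
We determine all implications between conjunctions of eight such principles, both with and without the Suslin functional.
In the presence of this functional, we prove the following.
\begin{center}
\emph{If every countable set of reals can be enumerated, then Cousin's lemma holds,\\ and Cousin's lemma implies the Baire category theorem.}
\end{center}
This refutes a conjecture of Sanders and Taranovsky.  Both implications fail without the Suslin functional, even given second-order arithmetic.
The separations are obtained by adding a generic third-order object to the reals of a model of set theory.
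For instance, Cousin's lemma is consistent with the unit interval being a countable union of finite sets, and bounded numerical choice does not prove that countable sets have measure zero.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Aim and motivation}\label{aim}
In Kohlenbach's higher-order \emph{Reverse Mathematics} (RM for short; see \cite{kohlenbach2, simpson2}), many theorems of analysis turn out to be equivalent to one of a handful of third-order principles (\cite{dagsamIII, dagsamVII, dagsamXI, samBIG2, samcoding, samtar}).
We study the following eight, which are defined in Section \ref{prelim}:
\begin{equation}\label{eight}
\BOOT,\quad \ENC,\quad \BNC,\quad \open,\quad \cocode,\quad \HBT,\quad \HBU,\quad \BCT.
\end{equation}
These are Feferman's projection principle, exact and bounded numerical choice, the coding of open sets, the enumeration of countable sets, two forms of Cousin's lemma, and the Baire category theorem.
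Sanders and Taranovsky collect the known implications in \cite[Figure 1]{samtar}.  Over $\B\equiv\ACAo+\QFAC^{0,1}+\SIND$, they are:
\begin{equation}\label{old}
\begin{gathered}
\BOOT\di[\ENC+\open],\qquad \ENC\asa[\BNC+\HBT],\\
\HBT\di[\HBU+\cocode],\qquad \open\di[\cocode+\BCT].
\end{gathered}
\end{equation}
A classification of theorems by these principles raises the question of which principles are really different.  The two usual tools do not answer it.
Second-order strength does not distinguish $\ENC$, $\BNC$, $\open$, $\cocode$, and $\HBT$, as all five are at the level of $\sys{ATR}_{0}$ (\cite[\S4.2]{samtar}).
The model of $\Z_{2}^{\omega}+\QFAC^{0,1}$ due to Normann and Sanders (\cite{dagsamX, dagsamXVII}) contains an injection from $[0,1]$ to $\N$, and so refutes all eight at once.
Our main result answers the question completely.

\begin{thm}\label{main}
Let $\cX$ be a set of principles from \eqref{eight} and let $\varphi$ be one of the principles in \eqref{eight}.
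\begin{enumerate}
\item[(a)] Let $\T$ be a theory between $\B$ and $\B+\Z_{2}+\IND$.  Then $\T+\cX$ proves $\varphi$ if and only if $\varphi$ follows from $\cX$ by means of \eqref{old} and
\begin{equation}\label{new1}
\BNC\di\BCT.
\end{equation}
\item[(b)] Let $\T$ be a theory between $\B+(\Su^{2})$ and $\B+\Z_{2}^{\omega}+\IND$.  Then $\T+\cX$ proves $\varphi$ if and only if $\varphi$ follows from $\cX$ by means of \eqref{old}, \eqref{new1}, and
\begin{equation}\label{new2}
\cocode\di\HBU\di\BCT.
\end{equation}
\end{enumerate}
\end{thm}

The theorem and its proof settle the following matters raised in \cite{samtar}.
\begin{itemize}
\item It is conjectured in \cite[\S3.5]{samtar} that $\open$ does not imply $\HBU$ over $\Z_{2}^{\omega}+\QFAC^{0,1}$.  This is false (Corollary \ref{collapse}), but it becomes true if $\Z_{2}^{\omega}$ is replaced by $\ACAo+\Z_{2}$ (Theorem \ref{opennothbu}).
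\item As speculated in \cite[\S2.2]{samtar}, $\BNC$ does not prove that countable sets have measure zero, and it is strictly weaker than $\ENC$ (Theorem \ref{nonnull}).
\item The hypothesis $\open^{\dagger}$, that open sets are $\mathbf{F}_{\sigma}$, is used in \cite[\S3.5]{samtar} to derive $\BCT$ from $\BNC$ and $\open$ from $\ENC$.  It is superfluous in the first case (Theorem \ref{baire}) and cannot be dropped in the second (Theorem \ref{encnotopen}).
\end{itemize}
The new implications are proved in Section \ref{positive} and the separations in Sections \ref{strong} and \ref{weak}.  Section \ref{conclusion} assembles the proof of Theorem \ref{main}.

\smallskip

As to earlier work, Section \ref{positive} builds on results of Normann and Sanders about realisers and non-monotone induction (\cite{normann18, normann20, dagsamVII}), as detailed there.
Forcing over models of set theory was used by Schweber to separate determinacy principles in third-order arithmetic (\cite{schweber}).  Other borrowed ideas are credited where they are used.

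\subsection{Preliminaries and definitions}\label{prelim}
We use the systems and conventions of \cite[\S1.2]{samtar}, which we briefly recall.

\smallskip

First of all, $\ACAo$ is the base theory $\RCAo$ plus Kleene's quantifier $\exists^{2}$.  The system $\FIVEo$ is $\RCAo$ plus the axiom $(\Su^{2})$ for the \emph{Suslin functional}, which decides $\Sigma_{1}^{1}$-formulas, and $\Z_{2}^{\omega}$ has functionals $\Su_{k}^{2}$ deciding $\Sigma_{k}^{1}$-formulas for all $k$.
By contrast, $\Z_{2}$ denotes the comprehension scheme in the language of second-order arithmetic.
A \emph{$\Sigma$-formula} has the form $(\exists f\in\N^{\N})(Y(f,n)=0)$ with $Y$ of type two.
The axiom $\QFAC^{0,1}$ provides a sequence of witnesses for a $\Sigma$-formula that holds for all $n$.  We write $\SIND$ for induction for $\Sigma$-formulas and $\IND$ for induction for all formulas.
The first $n$ entries of $x$ form the string $\overline{x}n$, and $[\sigma]$ is the set of sequences extending $\sigma$.

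\smallskip

Secondly, sets of reals are given by characteristic functions.  A set is \emph{open} if it contains a ball around each of its points, and \emph{countable} if some $Y:\R\di\N$ is injective on it.  It has \emph{measure zero} if it can be covered by sequences of intervals of arbitrarily small total length.  The principles in \eqref{eight} are as follows, where $\varphi$ ranges over $\Sigma$-formulas.
\begin{itemize}
\item $\BOOT$: the set $\{n:\varphi(n)\}$ exists.
\item $\ENC$: if $(\forall n)(\exists m)\neg\varphi(n,m)$, then $(\exists g)(\forall n)\neg\varphi(n,g(n))$.
\item $\BNC$: if $(\forall n)(\exists m)\neg\varphi(n,m)$, then $(\exists g)(\forall n)(\exists m\leq g(n))\neg\varphi(n,m)$.
\item $\open$: every open set of reals is the union of a sequence of open intervals.
\item $\cocode$: every countable set of reals is included in the range of a sequence.
\item $\HBT$: if $\psi:[0,1]\di[0,\infty)$ and the balls $B(x,\psi(x))$ cover $[0,1]$, then finitely many of them do.
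\item $\HBU$: the restriction of $\HBT$ to strictly positive $\psi$.
\item $\BCT$: a sequence of dense open subsets of $[0,1]$ has a common point.
\end{itemize}
We also mention $\PHP$, which states that the union of a sequence of closed measure zero subsets of $[0,1]$ has measure zero, and $\NIN$, which states that $[0,1]$ is not countable.

\smallskip

Thirdly, we mostly work on Cantor space, using the following reformulations.
\begin{enumerate}
\item[(R1)] Over $\ACAo$, $\HBU$ says that for each $\Psi:2^{\N}\di\N$, finitely many sets $[\overline{x}\Psi(x)]$ cover $2^{\N}$ (\cite{dagsamIII}; see also \cite[\S3.3]{samtar}).
\item[(R2)] Over $\B$, $\HBT$ is equivalent to Kohlenbach's $\Phi_{1}$-$\sys{WKL}$ (\cite[Theorem 3.6]{samtar}): if the binary strings satisfying a $\Sigma$-formula cover $2^{\N}$, finitely many of them do.
\item[(R3)] Over $\ACAo$, $\open$ says that the tree $T_{C}=\{\sigma:[\sigma]\cap C\neq\emptyset\}$ exists for each closed $C\subseteq2^{\N}$.
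\end{enumerate}
For (R3), note that a sequence of closed sets $C_{n}\subseteq2^{\N}$ can be merged into the closed set $\{11\dots\}\cup\{1^{n}0x:x\in C_{n}\}$.
Given a closed set of reals, take for the $C_{n}$ its preimages under the maps $x\mapsto z+\sum_{i}x(i)2^{-i-1}$ for $z\in\mathbb{Z}$.  Their trees yield a dense sequence and hence a code.  The converse uses the middle-thirds embedding and compactness.

\smallskip

Finally, we recall why \eqref{old} holds over $\B$.  The equivalence is \cite[(3.1)]{samtar}, and the consequences of $\BOOT$ are immediate.
By merging, $\open$ provides codes for all members of a sequence of closed sets, already in $\ACAo$.  This reduces $\BCT$ to \cite[II.5.8]{simpson2}.  It also yields $\cocode$ when applied to $\{x\in A:Y(x)=n\}$, where $Y$ is injective on $A\subseteq2^{\N}$.
To derive $\cocode$ from (R2), consider the strings $\sigma$ such that $\sigma(\langle Y(x),i\rangle)=1-x(i)$ for some $x\in A$ and $i$.  By $\SIND$, finitely many of them never cover $2^{\N}$, and the columns of an uncovered point include all members of $A$.

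\section{From enumeration to compactness}\label{positive}
\subsection{Introduction}
We prove \eqref{new1} and \eqref{new2}.  The link between enumeration and compactness is the core of Zermelo's 1904 proof of the well-ordering theorem, in the formulation of \cite{kanamori}, specialised to $\N$.

\smallskip

We identify subsets of $\N$ with elements of $2^{\N}$.  For $\Gamma:2^{\N}\di\N$, a \emph{$\Gamma$-chain} is a strict well-ordering $(W,\prec)$ with $W\subseteq\N$ such that $\Gamma(W_{\prec n})=n$ for all $n\in W$, where $W_{\prec n}=\{m:m\prec n\}$.  The chain is \emph{complete} if $\Gamma(W)\in W$.
\begin{princ}[$\ZER$]
For every $\Gamma:2^{\N}\di\N$ there is a complete $\Gamma$-chain.
\end{princ}
This is a form of non-monotone induction.  Theorem \ref{equiv} and the first part of Theorem \ref{baire} are RM-counterparts of known results on realisers, namely \cite[Theorem 1]{normann18} (see also \cite[\S6]{normann20}) and \cite[Theorem 6.5]{dagsamVII}; the use of transfinite recursion for compactness goes back to Borel.
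The new step is Theorem \ref{zermelo}, which derives $\ZER$ from $\cocode$.

\subsection{Zermelo's lemma and Cousin's lemma}
First of all, the usual facts about chains are provable in $\ACAo$.
Given two chains, let $I$ be the set of $n$ that lie in both and up to which the two orderings coincide.  This is a common initial segment.  If it were proper in both chains, the next element would be $\Gamma(I)$ in both, and so would belong to $I$.
Hence, one of any two chains is an initial segment of the other, and the union of a sequence of chains is a chain.
An incomplete chain $W$ has a proper extension $W^{+}$, obtained by putting $\Gamma(W)$ on top.

\begin{thm}[$\FIVEo$]\label{zermelo}
The principle $\cocode$ implies $\ZER$.
\end{thm}
\begin{proof}
Suppose no $\Gamma$-chain is complete.  Code a chain by the characteristic functions of $W$ and $\prec$, so that each chain is exactly one element of $2^{\N}$.  The Suslin functional decides well-foundedness, so the set $A$ of all chains exists.
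If $W$ is a proper initial segment of the chain $W'$, then $\Gamma(W)\in W'$ while $\Gamma(W')\notin W'$.  Thus $(W,\prec)\mapsto\Gamma(W)$ is injective on $A$.

By $\cocode$, some sequence includes all members of $A$.  The union of those terms that lie in $A$ is a chain $W$ extending every chain.  This is absurd, as $W^{+}$ is longer.
\end{proof}

Secondly, $\ZER$ is equivalent to two covering theorems.
\begin{thm}[$\FIVEo$]\label{equiv}
The following are equivalent.
\begin{enumerate}
\item[(a)] The principle $\ZER$.
\item[(b)] \textup{(Lindel\"of)} For each $\Psi:\N^{\N}\di\N$, there is a sequence $(f_{n})_{n\in\N}$ such that the sets $[\overline{f_{n}}\Psi(f_{n})]$ cover $\N^{\N}$.
\item[(c)] Cousin's lemma $\HBU$.
\end{enumerate}
\end{thm}
\begin{proof}
To derive (b) from (a), identify numbers with finite strings.  If a set $X$ of strings does not cover $\N^{\N}$, the Suslin functional provides the leftmost uncovered point $f_{X}$.  We then put $\Gamma(X)=\overline{f_{X}}\Psi(f_{X})$, which is not in $X$.  If $X$ covers $\N^{\N}$, put $\Gamma(X)=\min X$.
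A complete chain $W$ covers $\N^{\N}$ because $\Gamma(W)\in W$.  Each $\sigma\in W$ satisfies $\sigma=\Gamma(W_{\prec\sigma})\notin W_{\prec\sigma}$, so $\sigma=\overline{f}\Psi(f)$ for $f=f_{W_{\prec\sigma}}$.  These points form the required sequence.

\smallskip

To derive (c) from (b), apply the latter to $f\mapsto\Psi(\min(f,1))$.  The points $\min(f_{n},1)$ yield a countable sub-covering of $2^{\N}$, and weak K\"onig's lemma makes it finite.

\smallskip

Finally, assume (c) and suppose no $\Gamma$-chain is complete.  View $2^{\N}$ as the space of relations $R\subseteq\N^{2}$ and put $R_{n}=\{m:(m,n)\in R\}$.  Say that $R$ \emph{agrees} with a chain $(W,\prec)$ if $R_{n}=W_{\prec n}$ for all $n\in W$.
A number $n$ lies in some chain that $R$ agrees with if and only if $R_{n}\cup\{n\}$, ordered by $R$, is such a chain.  Hence, the Suslin functional defines the longest such chain $W(R)$, uniformly in $R$.

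Since $R$ does not agree with $W(R)^{+}$, we have $R_{n}\neq W(R)$ for $n=\Gamma(W(R))$.  Let $m$ be the least number on which these two sets differ, and let $\Psi(R)$ be so large that $\overline{R}\Psi(R)$ decides whether $(m,n)\in R$.  Then no relation in $[\overline{R}\Psi(R)]$ agrees with $W(R)^{+}$.
Given $R^{0},\dots,R^{k}$, the ordering of the longest chain $W(R^{i})^{+}$ agrees with all the chains $W(R^{j})^{+}$.  It therefore lies in none of the associated neighbourhoods, contradicting (R1).
\end{proof}

\subsection{The Baire category theorem}
We now give two derivations of $\BCT$.
\begin{thm}[$\ACAo$]\label{baire}
Each of $\ZER$ and $\BNC$ implies $\BCT$.
\end{thm}
\begin{proof}
Let $(O_{n})_{n\in\N}$ be dense open subsets of $[0,1]$.  Below, $I$ and $J$ range over non-empty rational open subintervals of $[0,1]$.

Assume $\ZER$ and suppose $\bigcap_{n}O_{n}=\emptyset$.  Identify numbers with pairs $(n,I)$.  Call a set $X$ of pairs \emph{thin} if for all $n$ and $J$ there is $I\subseteq J$ with $(n,I)\notin X$.
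For thin $X$, let $I_{n}$ be the first interval of length below $2^{-n}$ such that $(n,I_{n})\notin X$ and, if $n>0$, the closure of $I_{n}$ lies in $I_{n-1}$.  Let $x$ be the common point of the $I_{n}$, let $n$ be least with $x\notin O_{n}$, and put $\Gamma(X)=(n,I_{n})$.  Note that $\Gamma(X)\notin X$ and $I_{n}\not\subseteq O_{n}$.  If $X$ is not thin, put $\Gamma(X)=\min X$.

Let $W$ be a complete chain.  Each member of $W$ has the form $\Gamma(X)$ with $\Gamma(X)\notin X$, and is therefore a pair $(n,I)$ with $I\not\subseteq O_{n}$.  As the $O_{n}$ are dense and open, $W$ is thin.  Hence $\Gamma(W)\notin W$, a contradiction.

\smallskip

Now assume $\BNC$.  For each $n$ and each rational $q\in O_{n}$, there is $m$ with $B(q,2^{-m})\cap[0,1]\subseteq O_{n}$.  This inclusion is the negation of a $\Sigma$-formula and persists when $m$ increases, so $\BNC$ provides such an $m$ as a function of $n$ and $q$.
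For each $n$, the resulting balls code a dense open subset of $O_{n}$, and \cite[II.5.8]{simpson2} applies.
\end{proof}

\begin{cor}[$\FIVEo$]\label{collapse}
We have $\open\di\cocode\di\HBU\di\BCT$.
\end{cor}

The choice axiom $\QFAC^{1,1}$ implies the principle $\sys{A}_{0}$ of \cite{samtar}, and hence turns $\HBU$ into $\HBT$ by \cite[Theorem 3.6]{samtar}.  It is a legitimate addition to the base theory, as $\Z_{2}^{\omega}+\QFAC^{1,1}$ does not prove $\NIN$ (\cite{dagsamXVII}).  We thus obtain the following.
\begin{cor}[$\FIVEo+\QFAC^{1,1}+\SIND$]\label{four}
The principles $\cocode$, $\HBU$, $\HBT$, and the Lindel\"of lemma for Baire space are equivalent.
\end{cor}

\section{Separations over strong systems}\label{strong}
\subsection{Introduction}
We construct $\omega$-models of $\Z_{2}^{\omega}+\QFAC^{0,1}$ that separate the principles in \eqref{eight}.  They all have the same reals, namely those of a countable transitive model $V$ of set theory.
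As usual, a finite fragment of $\sys{ZFC}$ suffices for $V$, so no consistency assumption is needed.

\smallskip

Start with a countable transitive model $V_{0}$ of $\sys{ZFC}+\sys{GCH}$.  Let $V$ be obtained from it by a finite support iteration of Hechler forcing of length $\omega_{2}$, followed by the measure algebra adding $\aleph_{3}$ random reals.
Members of $V$ are called \emph{ground}.  Cardinalities, countability, and measure of ground objects are computed in $V$.  We use only the following standard facts (see \cite{BJ, jech}), where $\bb$ is the least size of a family that is unbounded under eventual domination $\leq^{*}$.
\begin{enumerate}
\item[(V1)] We have $\aleph_{1}<\bb<\cc$.
\item[(V2)] There is a ground sequence $(x_{\xi})_{\xi<\omega_{2}}$ of distinct points of $[0,1]$ such that each set $\{x_{\xi}:\delta\leq\xi<\delta+\omega_{1}\}$ has outer measure one.
\item[(V3)] Let $\mathbb{C}$ consist of the strictly increasing functions $c:\alpha\di\omega_{1}$ in $V_{0}$ with $\alpha<\omega_{1}$.  Then $|\mathbb{C}|=\aleph_{1}$, and forcing with $\mathbb{C}$ over $V$ preserves $\omega_{1}$.
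\end{enumerate}
Indeed, $\bb=\aleph_{2}$ and $\cc=\aleph_{3}$, the first $\omega_{2}$ random reals witness (V2), and (V3) follows from Easton's lemma, as $V$ is a ccc extension of $V_{0}$.
A filter is called \emph{generic} if it meets the countably many dense sets specified in the proof at hand.  For a ground partial order, these include all ground dense sets.

\subsection{Models from oracles}
Let $\cR$ be the Baire space of $V$.  We view each $x\in\cR$ as a code for a sequence $((x)_{n})_{n\in\N}$, and we identify ground sets of size at most $\cc$ with subsets of $\cR$.

\begin{defi}
Let $X,X'$ be ground sets of size at most $\cc$.
\begin{itemize}
\item A \emph{piece} is a countable ground partial function from $X$ to $X'$.
\item An \emph{oracle} is a function $F:X\di X'$, in general not ground, whose restriction to each countable ground set is a piece.
\item Two partial functions are \emph{compatible} if they agree on their common domain.  A partial or total function \emph{meets} a set of pieces if it extends one of them.
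\item For an oracle $F$, put $J_{F}(x)=\langle x,y\rangle$, where $(y)_{n}=F((x)_{n})$ if $(x)_{n}\in X$ and $(y)_{n}=00\dots$ otherwise.
\item A \emph{procedure} is a finite sequence of ground functions $\phi_{0},\dots,\phi_{k}:\cR\di\cR$.  It \emph{computes} $\phi_{k}\circ J_{F}\circ\dots\circ\phi_{1}\circ J_{F}\circ\phi_{0}$, and it is \emph{Borel} if each $\phi_{i}$ is Borel in $V$.
\end{itemize}
\end{defi}
Thus a procedure asks finitely many rounds of countably many queries.  To supply the higher types, we use the familiar construction behind Spanier's quasi-topologies (\cite{spanier}).

\begin{lem}\label{models}
For each oracle $F$ there are $\omega$-models $\cM[F]$ of $\Z_{2}^{\omega}$ and $\cB[F]$ of $\ACAo+\Z_{2}$ whose objects of type $1$ are the members of $\cR$.  Their objects of type $1\di1$ are the functions computed by procedures and by Borel procedures, respectively.
\end{lem}
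\begin{proof}
Let $\cF$ be the relevant family of functions.  It contains the ground Borel functions and is closed under composition.  If $\Phi\in\cF$, then $\cF$ also contains the map $\langle x,y\rangle\mapsto\langle\Phi(x),y\rangle$ and the map $\widehat{\Phi}$ given by $(\widehat{\Phi}(x))_{n}=\Phi((x)_{n})$.
It suffices to check this for the $\phi_{i}$, where it is clear, and for $J_{F}$, where one only rearranges the queries.  In particular, $\cF$ is closed under pairing.

Define a \emph{space} to be a set $A$ with a family of maps $\cR\di A$, called \emph{plots}, which contains the constant maps and is closed under precomposition with $\cF$.  A \emph{morphism} is a function that sends plots to plots.  The plots of $\cR$ are the members of $\cF$, those of $\N$ are the maps $x\mapsto\Phi(x)(0)$ for $\Phi\in\cF$, and those of a product are the pairs of plots.
Let $B^{A}$ be the set of morphisms from $A$ to $B$, where $u:\cR\di B^{A}$ is a plot if $(x,a)\mapsto u(x)(a)$ is a morphism.  By definition, evaluation is a morphism and currying preserves morphisms.  Interpreting the finite types over $\N$ in this way, we obtain an extensional type structure closed under $\lambda$-abstraction.

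A map $v:\cR\times\N\di\N$ is a morphism if and only if $x\mapsto\lambda n.v(x,n)$ is in $\cF$.  Indeed, if $v$ is a morphism, then $v(x,n)=\Phi(\langle n\rangle*x)(0)$ for some $\Phi\in\cF$, and we use $\widehat{\Phi}$.  The converse follows from closure under pairing.
Hence the space $\N^{\N}$ is the space $\cR$, and the objects of type $1\di1$ are the members of $\cF$.

Finally, the recursor of $\RCAo$ and the search operator $\mu^{2}$ are Borel, and the latter yields $(\exists^{2})$ and $\QFAC^{1,0}$.  The second-order part is that of $V$, and $\cM[F]$ contains the functionals $\Su_{k}^{2}$ of $V$.
\end{proof}

Next, a procedure can be \emph{run} with a partial function $q$ in place of $F$.  The run \emph{succeeds} if $q$ is defined at all queries.  For each input, the run succeeds with some piece of $F$, and every successful run with a piece of $F$ gives the correct value.

A \emph{$\Sigma$-set} of one of our models is a set $A\subseteq\N$, in general not ground, that is defined in the model by a formula $(\exists f)(Y(f,n)=0)$.  Fix a procedure for $Y$.  Let $D_{n}$ consist of the pieces with which the run at some $(f,n)$ succeeds and gives the value $0$.  Then $(D_{n})_{n\in\N}$ is ground and
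\[
A=\{n:F\textup{ meets }D_{n}\}.
\]
We call the $D_{n}$ the \emph{witness sets} for $A$.  They depend only on the procedure, not on $F$.

We say that $F$ \emph{collects} if, whenever $F$ meets every member of a ground sequence $(D_{n})_{n\in\N}$ of sets of pieces, a single piece of $F$ meets them all.  In that case both models satisfy $\QFAC^{0,1}$, since witnesses for this piece can be chosen in $V$.

\smallskip

Finally, four of our principles depend only on the $\Sigma$-sets.  Up to coding, we say that a family $\mathcal{A}$ of subsets of $\N$ satisfies:
\begin{itemize}
\item $\BOOT$ if all members of $\mathcal{A}$ are ground;
\item $\ENC$ if for each $A\subseteq\N^{2}$ in $\mathcal{A}$ that includes no full column $\{n\}\times\N$, there is a ground $g$ with $(n,g(n))\notin A$ for all $n$;
\item $\BNC$ if for each such $A$ there is a ground $g$ with $(\forall n)(\exists m\leq g(n))((n,m)\notin A)$;
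\item $\HBT$ if for each $A\subseteq2^{<\N}$ in $\mathcal{A}$, either a finite subset of $A$ covers $2^{\N}$ or some ground point has no initial segment in $A$.
\end{itemize}
By the definitions and (R2), the models of a collecting oracle satisfy one of these principles exactly when their $\Sigma$-sets do.

\subsection{Cuts}
We now construct the families that will serve as $\Sigma$-sets.
\begin{defi}
Let $Q$ be a ground partial order and let $G\subseteq Q$ be non-empty, directed, and downward closed.  A \emph{$G$-set} is a set $w[G]=\bigcup_{a\in G}w(a)$, where $w:Q\di\mathcal{P}(\N)$ is ground and monotone.  We call $G$ a \emph{cut} if for each such $w$ with $w[G]=\N$, there is $a\in G$ with $w(a)=\N$.
\end{defi}

First of all, cuts in small partial orders satisfy bounded choice.
\begin{lem}\label{small}
If $G$ is a cut in $Q$ and $|Q|<\bb$, then the $G$-sets satisfy $\BNC$.
\end{lem}
\begin{proof}
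Suppose $w[G]\subseteq\N^{2}$ includes no full column.  Let $f(n)$ be the least $m$ with $(n,m)\notin w[G]$, and define $f_{a}(n)\leq\infty$ from $w(a)$ in the same way.  As $G$ is directed, $f(n)=\max_{a\in G}f_{a}(n)$.
Let the ground function $g$ eventually dominate every finite-valued $f_{a}$ for $a\in Q$, and put $w'(a)=\{k:(\exists n\geq k)(f_{a}(n)>g(n))\}$.  No $a\in G$ has $w'(a)=\N$, so $w'[G]\neq\N$.  This means $f\leq^{*}g$, and a finite modification of $g$ is as required.
\end{proof}

Secondly, we need three particular cuts.  The first two were suggested by the behaviour of semicomputable and generic sets as enumeration oracles (\cite{GKMS}).
\begin{lem}\label{leftcut}
There is a cut $G$ in $\Q$ such that the $G$-sets satisfy $\ENC$ but not $\BOOT$.
\end{lem}
\begin{proof}
Let $r$ be a real not in $V$ and put $G=\{a\in\Q:a<r\}$.  This is a $G$-set that is not ground.  If $w[G]=\N$, then $t=\sup_{n}\inf\{a:n\in w(a)\}$ is ground and at most $r$.  Hence $t<r$, and any rational $a\in(t,r)$ satisfies $w(a)=\N$.  So $G$ is a cut.

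Suppose $w[G]$ includes no full column.  The set of all $a$ such that $w(a)$ includes no full column is ground and includes $G$, so it has a member $b>r$.  As $w[G]\subseteq w(b)$, any ground choice function for the complement of $w(b)$ is as required.
\end{proof}

The next proof uses a standard argument on unbounded families; compare \cite{todorcevic}.
\begin{lem}\label{hechler}
There is a cut $G$ in a partial order of size $\bb$ such that the $G$-sets satisfy $\HBT$ but not $\BNC$.
\end{lem}
\begin{proof}
In $V$, fix an unbounded $\leq^{*}$-increasing sequence of length $\bb$ of non-decreasing functions.  Let $Q$ consist of the non-decreasing finite modifications of its terms, ordered pointwise.  Then $Q$ is closed under binary maxima, and each countable subset has a $\leq^{*}$-bound in $Q$.
For $k\in\N$ and $f\in Q$, the set
\[
Q(k,f)=\{g\in Q:g\geq f\wedge\overline{g}k=\overline{f}k\}
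\]
is directed and $\leq^{*}$-cofinal in $Q$.  We force with the pairs $(k,f)$, where $(k',f')$ extends $(k,f)$ if $k'\geq k$ and $f'\in Q(k,f)$.  Let $G$ be the downward closure of the set of functions occurring in a generic filter.  If $(k,f)$ is in the filter, each member of $G$ lies below a member of $Q(k,f)$.

\smallskip

To show that $G$ is a cut, fix $w$ and $(k,f)$.  If $w(g)=\N$ for some $g\in Q(k,f)$, we extend to $(k,g)$.  Assume there is no such $g$, and let $S$ be the set of initial segments of length at least $k$ of members of $Q(k,f)$.
It suffices to find $n$ and $s\in S$ such that $n\notin w(v)$ for all $v\in Q\cap[s]$.  Indeed, for $f'\in Q(k,f)\cap[s]$, the extension $(|s|,f')$ then ensures $n\notin w[G]$.

Suppose instead that for all $n$ and $s\in S$ there is $v_{n,s}\in Q\cap[s]$ with $n\in w(v_{n,s})$.  Let $u\in Q$ eventually dominate all $v_{n,s}$.  A countable union of bounded sets is bounded, so for some $n$ and $j$ the set
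\[
H=\{g\in Q(k,f):n\notin w(g)\wedge(\forall l\geq j)(u(l)\leq g(l))\}
\]
is unbounded.  Let $i$ be least such that $\{g(i):g\in H\}$ is infinite.  Then $i\geq k$, and there is $s\in S$ of length $i$ such that $\{g(i):g\in H\cap[s]\}$ is infinite.
Choose $j'\geq i,j$ such that $v_{n,s}(l)\leq u(l)$ for $l\geq j'$, and $g\in H\cap[s]$ with $g(i)\geq v_{n,s}(j')$.  Both functions are non-decreasing, so $v_{n,s}\leq g$ everywhere.  Hence $n\in w(g)$, contradicting $g\in H$.

\smallskip

For $\HBT$, fix $w$ and $(k,f)$, and consider the ground set $A^{*}=\bigcup_{g\in Q(k,f)}w(g)$ of strings.  If $A^{*}$ covers $2^{\N}$ in $V$, then by compactness and directedness a single $w(g)$ contains a finite covering, and we extend to $(k,g)$.  Otherwise a ground point is not covered by $A^{*}$, and $(k,f)$ ensures $w[G]\subseteq A^{*}$.

\smallskip

Finally, by genericity $G$ is $\leq^{*}$-cofinal in $Q$ and the $G$-set $\{(n,m):(\exists f\in G)(m\leq f(n))\}$ has finite columns.  A ground bound as in $\BNC$ would eventually dominate all of $Q$, which is impossible.
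\end{proof}

For the third cut, fix a ground Aronszajn tree $T$ of injections $t:\alpha\di\N$ with $\alpha<\omega_{1}$.  Thus $T$ is closed under restriction to smaller ordinals, and all its levels are countable and non-empty (\cite[II.5]{kunen}).
\begin{lem}\label{aron}
There is an injection $e:\omega_{1}\di\N$ such that $G_{e}=\{e\res\alpha:\alpha<\omega_{1}\}$ is a cut in $T$.  The same holds with $V$ replaced by any generic extension that preserves $\omega_{1}$.
\end{lem}
\begin{proof}
Force with the uncountable downward closed sets $S\subseteq T$, ordered by inclusion.  Given $S$ and $\alpha$, some node on level $\alpha$ has uncountably many extensions in $S$, and the members of $S$ comparable with it form a condition.  Hence a generic filter determines a cofinal branch $G_{e}$, which is included in each of its members.

Now fix $w$ and $S$.  If $\{t\in S:n\notin w(t)\}$ is uncountable for some $n$, it is a condition ensuring $n\notin w[G_{e}]$.  Otherwise $w(t)=\N$ for all sufficiently high $t\in S$.
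\end{proof}

\subsection{The weakness of bounded choice}
We first use the Aronszajn branch itself as an oracle.
\begin{thm}\label{bncnothbu}
There is an $\omega$-model of $\Z_{2}^{\omega}+\QFAC^{0,1}+\BNC+\neg\HBU$, all of whose $\Sigma$-sets are $G_{e}$-sets.
\end{thm}
\begin{proof}
The function $e$ is an oracle, and each of its pieces is included in a member of $G_{e}$.  Given a ground sequence $(D_{n})_{n\in\N}$, put $w(t)=\{n:t\textup{ meets }D_{n}\}$.  Then $w[G_{e}]=\{n:e\textup{ meets }D_{n}\}$.
Hence $e$ collects and the $\Sigma$-sets of $\cM[e]$ are $G_{e}$-sets.  Lemma \ref{small} and (V1) yield $\BNC$.

To refute $\HBU$, we use the notation from the proof of Theorem \ref{equiv}.  For a ground relation $R\subseteq\N^{2}$, let $\beta(R)<\omega_{1}$ be the least ordinal that is not the order type of $R$ restricted to any $R_{n}$.  Then $R_{e(\alpha)}\neq\{e(\gamma):\gamma<\alpha\}$ for some $\alpha\leq\beta(R)$, since otherwise $R$ would order $R_{e(\beta(R))}$ in type $\beta(R)$.
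Let $\Psi(R)$ be least such that $\overline{R}\Psi(R)$ witnesses one of these inequalities.  The functional $\Psi$ is in $\cM[e]$, as it is computed by querying $e$ on $\beta(R)+1$.
Given $R^{0},\dots,R^{k}$, the ground relation $\{(e(\gamma),e(\alpha)):\gamma<\alpha\leq\max_{i}\beta(R^{i})\}$ lies in none of the associated neighbourhoods.
\end{proof}

Secondly, we recover $\HBU$ by spreading out the values of $e$ between long stretches of a \emph{blank} symbol $\bot$.
\begin{thm}\label{nonnull}
There is an $\omega$-model of $\Z_{2}^{\omega}+\QFAC^{0,1}+\BNC+\HBU$ in which some countable subset of $[0,1]$ does not have measure zero.  In particular, $\cocode$ and $\PHP$ fail in this model.
\end{thm}
\begin{proof}
Let $g:\omega_{1}\di\omega_{1}$ be generic over $V$ for the forcing $\mathbb{C}$ from (V3), and let $e$ be provided by Lemma \ref{aron} over $V[g]$.  Let $Q$ consist of the pairs $(c,t)\in\mathbb{C}\times T$ with $\dom(c)=\dom(t)$, ordered by extension, and put $G=\{(g\res\alpha,e\res\alpha):\alpha<\omega_{1}\}$.
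If $w$ is a ground monotone map on $Q$, then $t\mapsto w(g\res\dom(t),t)$ is a monotone map on $T$ in $V[g]$.  Hence $G$ is a cut over $V$.

Define $F:\omega_{1}\di\N\cup\{\bot\}$ by $F(g(\alpha))=e(\alpha)$, with value $\bot$ outside the range of $g$.  For $(c,t)\in Q$, define the ground total function $F_{c,t}$ from $c$ and $t$ in the same way, and let $p_{c,t}$ be its restriction to $\sup\{c(\alpha)+1:\alpha\in\dom(c)\}$.
The map $(c,t)\mapsto p_{c,t}$ is monotone, and it sends $G$ to a cofinal set of initial segments of $F$.  As in the previous proof, $F$ is a collecting oracle, the $\Sigma$-sets of $\cM[F]$ are $G$-sets, and $\BNC$ holds because $|Q|=\aleph_{1}$.

\smallskip

For $\HBU$, fix a procedure for a functional $\Psi$ on $2^{\N}$, and a condition $c\in\mathbb{C}$.  For each of the countably many $t$ with $(c,t)\in Q$, running the procedure with $F_{c,t}$ defines a ground functional.  By compactness in $V$, choose finitely many points whose neighbourhoods for this functional cover $2^{\N}$.
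Let $\delta<\omega_{1}$ exceed all values of $c$ and all queries made in the runs at the chosen points, for all $t$.  By genericity, $g$ extends some condition $c*\langle\delta\rangle$ obtained in this way.  For $t=e\res\dom(c)$ we then have $F\res\delta=F_{c,t}\res\delta$, so the points chosen for $t$ give a finite sub-covering for $\Psi$.

\smallskip

Finally, the set $A=\{x_{\xi}:\xi<\omega_{1}\wedge F(\xi)\neq\bot\}$ is in $\cM[F]$, and it is countable there via $x_{\xi}\mapsto F(\xi)$.  By (V2), a ground sequence of intervals of total length below one misses $x_{\xi}$ for unboundedly many $\xi<\omega_{1}$.  By genericity, one such $\xi$ is a value of $g$, so the intervals do not cover $A$.
\end{proof}

\subsection{Models in which open sets have codes}
We show that every cut in a partial order of size below $\cc$ occurs in a model of $\open$.  The oracle will list the members of the cut in generic order.

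\smallskip

Let $\lambda\geq\aleph_{1}$ be a cardinal with $\kappa=\lambda^{+}\leq\cc$.  We consider oracles on $X=\kappa$ whose set of values contains $\bot$.  A \emph{word} is a ground function from an ordinal below $\kappa$ to the set of values.
A word $r$ \emph{settles} a set $D$ of pieces if either no member of $D$ is compatible with $r$, or every word extending $r$ is compatible with some member of $D$.

\begin{lem}\label{fodor}
Let $\cD$ be a ground family of at most $\lambda$ sets of pieces.  Every word $p$ can be extended by blanks to a word that settles all members of $\cD$.
\end{lem}
\begin{proof}
Work in $V$ and let $p_{\delta}$ be $p$ padded with blanks to length $\delta$.  Extensions of a word that settles $D$ also settle $D$.  As $\kappa$ is regular, it therefore suffices to treat a single $D$.
We may assume that each $p_{\delta}$ is compatible with some $q_{\delta}\in D$.  If $\delta$ has cofinality $\omega_{1}$, then $\dom(q_{\delta})\cap\delta$ is bounded in $\delta$.
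By Fodor's lemma, there is $\xi\geq\dom(p)$ such that $\dom(q_{\delta})\cap\delta\subseteq\xi$ for unboundedly many $\delta<\kappa$.  A word extending $p_{\xi}$ is compatible with $q_{\delta}$ for each such $\delta$ above its length.
\end{proof}

\begin{thm}\label{hide}
Let $G$ be a cut in $Q$, where $|Q|<\cc$.  There is an $\omega$-model $\cM[F]$ of $\Z_{2}^{\omega}+\QFAC^{0,1}+\open$ whose $\Sigma$-sets are exactly the $G$-sets.
\end{thm}
\begin{proof}
Put $\lambda=\max(|Q|,\aleph_{1})$ and $\kappa=\lambda^{+}$.  The set of values is $Q\cup\{\bot\}$, with $\bot$ below all of $Q$.  We force with the words whose values have an upper bound in $G$, ordered by extension.  This partial order need not be ground.
A generic filter yields $F:\kappa\di G\cup\{\bot\}$ which is onto and all of whose proper initial segments are conditions.  In particular,
\begin{equation}\label{amen}
\textup{the restriction of $F$ to any ground set of size at most $\lambda$ is ground.}
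\end{equation}
Each $G$-set is a $\Sigma$-set, since $n\in w[G]$ if and only if there is $\xi<\kappa$ with $F(\xi)\neq\bot$ and $n\in w(F(\xi))$.

\smallskip

Now fix a ground sequence $(D_{n})_{n\in\N}$.  For $a\in Q$, let $D_{n,a}$ consist of the members of $D_{n}$ whose values are all at most $a$.  By Lemma \ref{fodor} and genericity, some initial segment $r$ of $F$ settles every $D_{n,a}$.  Define the ground monotone map
\begin{equation}\label{wdef}
w(a)=\{n:\textup{some member of $D_{n,a}$ is compatible with $r$}\}.
\end{equation}
If $F$ meets $D_{n}$, then so does a proper initial segment of $F$, and hence $n\in w[G]$.

Conversely, fix $a\in G$ and a condition extending $r$.  Working in $V$, go through the $n\in w(a)$.  At each step, add to the current word a compatible member of $D_{n,a}$ and fill the gaps with blanks.  The union is a word whose new values are at most $a$, so it is a condition because $G$ is directed.
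By genericity, for each $a\in G$ some initial segment of $F$, and hence some piece of $F$, meets $D_{n}$ for all $n\in w(a)$.
Thus $\{n:F\textup{ meets }D_{n}\}=w[G]$, so each $\Sigma$-set is a $G$-set.  As $G$ is a cut, it also follows that $F$ collects.

\smallskip

To prove $\open$, let $C\subseteq2^{\N}$ be closed in $\cM[F]$ and fix a procedure for it.  Let $D_{\sigma}$ consist of the pieces with which the run at some $x\in[\sigma]$ succeeds and gives the answer `$x\in C$'.  For $w$ as in \eqref{wdef}, we have $T_{C}=w[G]$.
Since $D_{\sigma}=D_{\sigma*0}\cup D_{\sigma*1}$, each $w(a)$ is a tree without leaves.  In $V$, choose a branch of $w(a)$ through $\sigma$ for each $a\in Q$ and $\sigma\in w(a)$, and let $Z$ be the set of these branches.

If $a\in G$, the branches chosen for $a$ are branches of $T_{C}$, and they lie in $C$ because $C$ is closed.  Hence $T_{C}=\{\sigma:[\sigma]\cap C\cap Z\neq\emptyset\}$.
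As $|Z|\leq\lambda$, applying \eqref{amen} to each round of the procedure shows that $C\cap Z$ is ground.  So $T_{C}$ is ground, as required by (R3).
\end{proof}

\begin{cor}\label{three}
Each of the following holds in some $\omega$-model of $\Z_{2}^{\omega}+\QFAC^{0,1}$.
\begin{enumerate}
\item[(a)] $\open+\ENC+\neg\BOOT$.
\item[(b)] $\open+\HBT+\neg\BNC$.
\item[(c)] $\open+\BNC+\HBU+\neg\HBT$.
\end{enumerate}
\end{cor}
\begin{proof}
By (V1), the theorem applies to the cuts from Lemmas \ref{leftcut}, \ref{hechler}, and \ref{aron}.  The first two give (a) and (b).
The $G_{e}$-sets satisfy $\BNC$ by Lemma \ref{small}.  They do not satisfy $\HBT$, as they include the $\Sigma$-sets of the model from Theorem \ref{bncnothbu}.  Finally, $\HBU$ follows from $\open$ by Corollary \ref{collapse}.
\end{proof}

\subsection{Exact choice without codes}
We now add a generic closed set that has no code, while preserving exact choice.  We use the free set theorem (\cite{hajnal}): if each $\xi<\omega_{2}$ is assigned a countable set $f(\xi)\subseteq\omega_{2}$, then there is $\Xi\subseteq\omega_{2}$ of size $\aleph_{2}$ with $\eta\notin f(\xi)$ for all distinct $\xi,\eta\in\Xi$.

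\begin{thm}\label{encnotopen}
There is an $\omega$-model of $\Z_{2}^{\omega}+\QFAC^{0,1}+\ENC+\neg\open$.
\end{thm}
\begin{proof}
Perfect sets are understood to be non-empty.  Each of them includes $\cc$ many disjoint perfect sets, and hence a perfect set missing any given countable set.

A condition is a ground pair $(K,P)$ of disjoint subsets of $2^{\N}$, where $K$ is countable and compact and $P$ is perfect.  We let $(K',P')$ extend $(K,P)$ if $K\subseteq K'\subseteq K\cup P$ and $P'\subseteq P$.  Let $C$ be the union of the sets $K$ in a generic filter, and let $F=\chi_{C}$ be its characteristic function.

For $(K,P)$ in the filter we have $K\subseteq C\subseteq K\cup P$, and any countable ground set is disjoint from $P$ for some such condition.  Hence $F$ is an oracle and $C$ is closed in $\cM[F]$.
Any $x\in P$ can be either put into $C$ or kept out of $C$ by an extension of $(K,P)$.  So $C$ is not ground, and neither is $T_{C}$.  Thus $\open$ fails.

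\smallskip

Fix a condition $(K,P)$ and work in $V$.  Call a set $D$ of pieces \emph{available} on $P'\subseteq P$ if $\chi_{K\cup L}$ meets $D$ for some countable compact $L\subseteq P'$.  We make two observations.
\begin{enumerate}
\item[(i)] If $D$ is not available on the perfect set $P'\subseteq P$, then $(K,P')$ ensures that $F$ does not meet $D$.  Indeed, each piece of $F$ is then included in $\chi_{K''}$ for some extension $(K'',P'')$ of $(K,P')$, and we may take $L=K''\cap P'$.
\item[(ii)] If $L\subseteq P$ is countable and compact and $\chi_{K\cup L}$ meets each of $D_{0},D_{1},\dots$, then some extension of $(K,P)$ ensures that one piece of $F$ meets them all.  Indeed, take a piece $q\subseteq\chi_{K\cup L}$ that meets them all, and extend to $(K\cup L,P')$ with $P'$ disjoint from $L\cup\dom(q)$.
\end{enumerate}
Let $P_{1},\dots,P_{k}$ be disjoint perfect subsets of $P$.  Call $D$ \emph{abundant} on them if it is available on $P_{1}'\cup\dots\cup P_{k}'$ for all perfect $P_{i}'\subseteq P_{i}$.

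\smallskip
\noindent
\emph{Claim.  If $D_{0},D_{1},\dots$ are all abundant on $P_{1},\dots,P_{k}$, there is a set $L$ as in \textup{(ii)}.}
\smallskip

Since $\cc\geq\aleph_{2}$, we can choose pairwise disjoint perfect sets $P_{i}^{\xi}\subseteq P_{i}$ for $\xi<\omega_{2}$, and points $z_{i}^{\xi}\in P_{i}^{\xi}$.  Put $P^{\xi}=\bigcup_{i}P_{i}^{\xi}$.  By abundance, there are countable compact sets $L_{m}^{\xi}$ and pieces $q_{m}^{\xi}\in D_{m}$ with
\[\textstyle
L_{m}^{\xi}\subseteq\bigcup_{i}\big(P_{i}^{\xi}\cap\big[\overline{z_{i}^{\xi}}m\big]\big)\quad\textup{and}\quad q_{m}^{\xi}\subseteq\chi_{K\cup L_{m}^{\xi}}.
\]
The countable set $N^{\xi}=\bigcup_{m}\dom(q_{m}^{\xi})$ intersects only countably many $P^{\eta}$.  By the free set theorem, there is an uncountable $\Xi$ with $N^{\xi}\cap P^{\eta}=\emptyset$ for all distinct $\xi,\eta\in\Xi$.
An uncountable subset of $(2^{\N})^{k}$ contains one of its accumulation points.  Hence there are distinct $\eta,\xi_{0},\xi_{1},\ldots\in\Xi$ with $\lim_{m}z_{i}^{\xi_{m}}=z_{i}^{\eta}$ for each $i$.
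The set $L=\{z_{1}^{\eta},\dots,z_{k}^{\eta}\}\cup\bigcup_{m}L_{m}^{\xi_{m}}$ is then countable and compact.  By the choice of $\Xi$, we have $L\cap N^{\xi_{m}}\subseteq L_{m}^{\xi_{m}}$, so $q_{m}^{\xi_{m}}\subseteq\chi_{K\cup L}$ for all $m$.  This proves the claim.

\smallskip

To show that $F$ collects, fix $(D_{n})_{n\in\N}$.  If some $D_{n}$ is not abundant on $P$, then by (i) an extension ensures that $F$ does not meet $D_{n}$.  Otherwise, the claim and (ii) apply.

\smallskip

For $\ENC$, let $D_{n,m}$ be the witness sets for a $\Sigma$-set $A\subseteq\N^{2}$.  Assume that no extension of $(K,P)$ ensures that $A$ includes a full column.  We construct perfect sets $P_{s}$ for $s\in2^{<\N}$, starting from $P_{\langle\rangle}=P$.
Suppose the disjoint sets $P_{s}$ with $|s|=n$ are given.  By the claim and (ii), there is a number $g(n)$ such that $D_{n,g(n)}$ is not abundant on them.  Choose perfect $P_{s}'\subseteq P_{s}$ such that $D_{n,g(n)}$ is not available on $\bigcup_{|s|=n}P_{s}'$, and let $P_{s*0},P_{s*1}$ be disjoint perfect subsets of $P_{s}'$ of diameter at most $2^{-n}$.

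The set $P'=\bigcap_{n}\bigcup_{|s|=n}P_{s}$ is perfect and $g$ is ground.  By (i), the extension $(K,P')$ ensures that $(n,g(n))\notin A$ for all $n$.
\end{proof}

\section{The role of the Suslin functional}\label{weak}
\subsection{Introduction}
We show that both implications in \eqref{new2} fail without the Suslin functional.  To this end, we use the models $\cB[F]$ for oracles $F:2^{\N}\di\N$.

\smallskip

Code a piece by any enumeration of its graph, and call a ground set of pieces \emph{analytic} if the set of codes of its members is analytic in $V$.  Running a Borel procedure is a Borel operation on codes and inputs, so the witness sets of a Borel procedure are analytic.
As for words, a piece $r$ \emph{settles} $D$ if either no member of $D$ is compatible with $r$, or every piece extending $r$ is compatible with some member of $D$.

We need two classical facts about the set $H_{a}$ of points of $2^{\N}$ that are hyperarithmetical in a real $a$.
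\begin{enumerate}
\item[(H1)] There is an injection $\iota:H_{a}\di\N$ with a $\Pi_{1}^{1}(a)$ graph.  This follows from the parametrisation of $H_{a}$ and number uniformisation (\cite[4B, 4D]{mosch}).
\item[(H2)] (Gandy--Kreisel--Tait) If $N\subseteq2^{\N}\setminus H_{a}$ is countable, then every non-empty $\Sigma_{1}^{1}(a)$ set of sequences of points has a member none of whose terms is in $N$ (\cite{GKT}; see also \cite[VIII.6]{simpson2}).
\end{enumerate}
Injections as in (H1) also underlie the models of \cite{dagsamX}.  Here they provide a substitute for Lemma \ref{fodor}.

\begin{lem}\label{hyp}
Let $p$ be a piece, $E\subseteq\N$ an infinite ground set, and $\cD$ a countable ground family of analytic sets of pieces.  There is a piece $r\supseteq p$ that settles all members of $\cD$ and maps $\dom(r)\setminus\dom(p)$ injectively into $E$.
\end{lem}
\begin{proof}
Work in $V$.  Choose $a$ that computes $E$ and a code for $p$, and such that all members of $\cD$ are $\Sigma_{1}^{1}(a)$.  Extend $p$ to $r$ with domain $H_{a}$ by sending each new point $x$ to the $\iota(x)$-th element of $E$.
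The graph of $r$ is $\Pi_{1}^{1}(a)$.  A piece with graph $\{(y_{i},m_{i}):i\in I\}$, where $I\subseteq\N$, is compatible with $r$ if and only if
\[
(\forall i\in I)(\forall n\neq m_{i})\big((y_{i},n)\notin r\big),
\]
which is a $\Sigma_{1}^{1}(a)$ condition.  Now suppose some member of $D\in\cD$ is compatible with $r$, and let $r'\supseteq r$ be a piece.  By (H2), some $q\in D$ is compatible with $r$ and undefined on $\dom(r')\setminus H_{a}$.  This $q$ is compatible with $r'$.
\end{proof}

In both forcing notions below, a condition is a pair whose first entry is a partial function.  The oracle $F$ is the union of the first entries in a generic filter, and each piece of $F$ is included in one of them.
A condition \emph{meets} $D$ if its first entry does, and it \emph{avoids} $D$ if none of its extensions meets $D$.  If the filter contains a condition that avoids $D$, then $F$ does not meet $D$.

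\subsection{Open sets without Cousin's lemma}
We now establish the conjecture from \cite[\S3.5]{samtar} over the weaker base theory.
\begin{thm}\label{opennothbu}
There is an $\omega$-model of $\ACAo+\Z_{2}+\QFAC^{0,1}+\open+\BNC+\neg\HBU$.
\end{thm}
\begin{proof}
Fix an unbounded ground function $h_{0}:\N\di\N$ with $\sum_{n}h_{0}(n)2^{-n}<1$.  For a piece $p$, put $S_{n}(p)=\{\overline{x}n:p(x)=n\}$.
A condition is a ground pair $(p,h)$, where $p$ is a piece and $h\leq h_{0}$, such that the \emph{slack} $h(n)-|S_{n}(p)|$ is non-negative and unbounded as a function of $n$.  We let $(p',h')$ extend $(p,h)$ if $p'\supseteq p$ and $h'\leq h$.

Any countable set can be added to the domain of a condition without changing $h$.  Indeed, send the new points injectively to numbers with positive slack; this lowers the slack by at most one at each number.
Hence a generic filter yields an oracle $F:2^{\N}\di\N$.  Any finite union of sets $[\overline{x}F(x)]$ has measure at most $\sum_{n}h_{0}(n)2^{-n}$, so $\HBU$ fails in $\cB[F]$.
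For the density arguments that follow, we fix a condition $(p,h)$ and work in $V$.

\smallskip

To show that $F$ collects, assume that no extension of $(p,h)$ avoids any of $D_{0},D_{1},\dots$.  Partition $\N$ into sets $E_{0},E_{1},\dots$ on each of which the slack is unbounded, and put $p_{0}=p$.
Given $p_{i}$, let $h_{i}(n)$ be $h(n)$ for $n\in E_{i+1}$ and $|S_{n}(p_{i})|$ otherwise.  Then $(p_{i},h_{i})$ extends $(p,h)$, and we let $p_{i+1}$ be the first entry of an extension of $(p_{i},h_{i})$ that meets $D_{i}$.
This step changes $S_{n}$ only for $n\in E_{i+1}$, so the slack on $E_{0}$ never changes.  Hence $(\bigcup_{i}p_{i},h)$ is an extension of $(p,h)$ that meets all $D_{i}$.

\smallskip
\noindent
\emph{Claim.  For each countable family $\cD$ of analytic sets of pieces, $(p,h)$ has an extension $(r,h')$ with the following property.  Suppose $(r,h')$ avoids none of the sets $D_{0}\supseteq D_{1}\supseteq\dots$ from $\cD$, and $(r',h')$ extends $(r,h')$.  Then there is a condition $(p^{*},h)$ with $p^{*}\supseteq r'$ that meets all $D_{i}$.}
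\smallskip

Note that $(p^{*},h)$ extends $(p,h)$, though it need not extend $(r,h')$.
To prove the claim, choose $n_{0}<n_{1}<\dots$ such that the slack at $n_{j}$ is at least $(j+1)(j+4)$.  Put $h'(n_{j})=|S_{n_{j}}(p)|+j+1$, and $h'(n)=|S_{n}(p)|$ for all other $n$.
Call a piece $q$ \emph{tame} if $q\supseteq p$ and $|S_{n}(q)|\leq h'(n)$ for all $n$.  For $D\in\cD$ and a finite sequence $s$ of finite sets of strings, let $D[s]$ consist of the tame $q$ that meet $D$ and satisfy $S_{n}(q)=s(n)$ for all $n<|s|$.
There are countably many such sets, all analytic.  Let $r\supseteq p$ settle them, as in Lemma \ref{hyp} with $E=\{n_{j}:j\in\N\}$.  Then $(r,h')$ has slack at least $j$ at $n_{j}$, and is a condition extending $(p,h)$.

Now let $D_{i}$ and $r'$ be as in the claim.  For each $i$ there is a tame $q_{i}\supseteq r$ that meets $D_{i}$.  The sequences $(S_{n}(q_{i}))_{n\in\N}$ lie in a product of finite sets, so a subsequence of them converges to some $s$.
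As the $D_{i}$ decrease, each $D_{i}[\overline{s}n_{i}]$ contains some $q_{i'}$ with $i'\geq i$, which is compatible with $r$.  Since $r$ settles these sets, we can successively choose $q_{i}'\in D_{i}[\overline{s}n_{i}]$ compatible with $r'\cup q_{0}'\cup\dots\cup q_{i-1}'$.  Put $p^{*}=r'\cup\bigcup_{i}q_{i}'$.

All these pieces are tame, so $S_{n}(p^{*})=S_{n}(p)$ for $n\notin E$.  For $n=n_{j}$, the set $S_{n}(p^{*})$ is the union of $S_{n}(r')$, of $s(n)$, and of the $S_{n}(q_{i}')$ for $i\leq j$.
Each of these $j+3$ sets has at most $j+1$ elements outside $S_{n}(p)$.  Hence $(p^{*},h)$ has slack at least $j+1$ at $n_{j}$, which proves the claim.

\smallskip

For $\BNC$, let $D_{n,m}$ be the witness sets for a $\Sigma$-set $A\subseteq\N^{2}$.  Let $D_{n,m}'$ be the analytic set of pieces that meet $D_{n,l}$ for all $l\leq m$, and apply the claim to these sets.
Suppose that for some $n$ the condition $(r,h')$ avoids no $D_{n,m}'$.  Then the claim, with $r'=r$, yields an extension of $(p,h)$ ensuring that $A$ includes the $n$-th column.
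Otherwise, there is a ground $g$ such that $(r,h')$ avoids each $D_{n,g(n)}'$, and this condition ensures that $g$ is a bound as required.

\smallskip

For $\open$, fix a Borel procedure for a set $C\subseteq2^{\N}$.  Define $D_{\sigma}$ as in the proof of Theorem \ref{hide} and apply the claim to these sets.  The strings $\sigma$ such that $(r,h')$ does not avoid $D_{\sigma}$ form a ground tree $T^{*}$ without leaves.
Let $Z$ be a countable set of branches of $T^{*}$ that contains a branch through each node.  Enlarging the domain once for each round of the procedure, we find an extension $(r',h')$ with which the runs at all $x\in Z$ succeed.

If all these runs give the answer `$x\in C$', then $(r',h')$ ensures $T_{C}=T^{*}$.  If the run at some $x\in Z$ gives the answer `$x\notin C$', apply the claim to the sets $D_{\overline{x}i}$.
The resulting extension $(p^{*},h)$ of $(p,h)$ ensures that $x\notin C$ while every neighbourhood of $x$ meets $C$.  By genericity, either $T_{C}$ is ground or $C$ is not closed.
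\end{proof}

\subsection{Cousin's lemma and unions of finite sets}
Since $\HBT$ implies $\cocode$, it rules out injections from $[0,1]$ to $\N$.  We show that it does not rule out finite-to-one maps.  Running the same proof with words gives a further separation over $\Z_{2}^{\omega}$.

\begin{thm}\label{cuf}~
\begin{enumerate}
\item[(a)] There is an $\omega$-model of $\ACAo+\Z_{2}+\QFAC^{0,1}+\HBT$ in which $[0,1]$ is the union of a sequence of finite sets.  In particular, $\BCT$ fails there.
\item[(b)] There is an $\omega$-model of $\Z_{2}^{\omega}+\QFAC^{0,1}+\HBT+\neg\PHP$.
\end{enumerate}
\end{thm}
\begin{proof}
Call a partial function \emph{finite-to-one} if it takes each value in $\N$ finitely often; the value $\bot$ is exempt.  A condition is a pair $(p,k)$ with $k\in\N$ and $p$ finite-to-one.
For (a), $p$ is a piece from $2^{\N}$ to $\N$.  For (b), $p$ is a word with $\kappa=\omega_{2}$ and values in $\N\cup\{\bot\}$.
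We let $(p',k')$ extend $(p,k)$ if $p'\supseteq p$, $k'\geq k$, and $p'$ takes none of the values $0,\dots,k-1$ outside $\dom(p)$.
A generic filter yields a finite-to-one oracle $F$.  The model is $\cB[F]$ for (a) and $\cM[F]$ for (b).

\smallskip

To show that $F$ collects, assume that no extension of $(p_{0},k_{0})$ avoids any of $D_{0},D_{1},\dots$.  In $V$, choose $(p_{i+1},k_{i+1})$ extending $(p_{i},k_{i})$ and meeting $D_{i}$, with $k_{i+1}>k_{i}$.  Then $\bigcup_{i}p_{i}$ is finite-to-one, so $(\bigcup_{i}p_{i},k_{0})$ extends $(p_{0},k_{0})$ and meets all $D_{i}$.

\smallskip

For $\HBT$, let $D_{\sigma}$ be the witness sets for a $\Sigma$-set $A\subseteq2^{<\N}$, and fix $(p,k)$.  Let $D_{\sigma}'$ consist of the finite-to-one members of $D_{\sigma}$ that take none of the values $0,\dots,k-1$ outside $\dom(p)$.
There is an extension $(r,k)$ such that $r$ settles all $D_{\sigma}'$.  For (a), this is Lemma \ref{hyp} with $E=\{n:n\geq k\}$, and for (b) it is Lemma \ref{fodor}.
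Let $A^{*}$ be the ground set of all $\sigma$ such that some member of $D_{\sigma}'$ is compatible with $r$.  Then $(r,k)$ ensures $A\subseteq A^{*}$, so we are done if some ground point is not covered by $A^{*}$.

Otherwise, finitely many $\sigma_{0},\dots,\sigma_{l}\in A^{*}$ cover $2^{\N}$.  Successively add to $r$ a compatible member of each $D_{\sigma_{i}}'$, filling the gaps with blanks in case (b).  A finite union of finite-to-one functions is finite-to-one, so we obtain an extension of $(r,k)$ ensuring $\sigma_{0},\dots,\sigma_{l}\in A$.

\smallskip

Finally, in case (a), composing $F$ with a Borel choice of binary expansions gives a finite-to-one map from $[0,1]$ to $\N$ in $\cB[F]$.
In case (b), the finite sets $\{x_{\xi}:F(\xi)\in\{0,\dots,n\}\}$ form a sequence in $\cM[F]$.  By (V2) and genericity, no ground sequence of intervals of total length below one covers their union.
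\end{proof}

\section{Conclusion}\label{conclusion}
\subsection{Proof of the main theorem}
The implications in Theorem \ref{main} hold by Section \ref{prelim}, Theorem \ref{baire}, and Corollary \ref{collapse}.

For the converse, we may assume that $\cX$ is closed under the relevant implications and that $\varphi\notin\cX$.  If $\varphi$ is $\ENC$, then $\BNC$ or $\HBT$ is not in $\cX$, and it suffices to refute that principle.
In each remaining case, inspection of \eqref{old}--\eqref{new2} shows that all members of $\cX$ follow from the middle entry of the corresponding row below.  The last entry provides an $\omega$-model of these principles in which $\varphi$ fails.
\begin{center}
\begin{tabular}{lll}
$\varphi$ & true in the model & source\\
\hline
$\BOOT$ & $\open+\ENC$ & Corollary \ref{three}(a)\\
$\open$ & $\ENC$ & Theorem \ref{encnotopen}\\
$\BNC$ & $\open+\HBT$ & Corollary \ref{three}(b)\\
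$\HBT$ & $\open+\BNC+\HBU$ & Corollary \ref{three}(c)\\
$\cocode$ & $\BNC+\HBU$ & Theorem \ref{nonnull}\\
$\HBU$, part (a) & $\open+\BNC$ & Theorem \ref{opennothbu}\\
$\HBU$, part (b) & $\BNC$ & Theorem \ref{bncnothbu}\\
$\BCT$, part (a) & $\HBT$ & Theorem \ref{cuf}(a)\\
$\BCT$, part (b) & ($\cX$ is empty) & the model $\mathbf{P}$ of \cite{dagsamX, dagsamXVII}
\end{tabular}
\end{center}
Here $\mathbf{P}$ is an $\omega$-model of $\Z_{2}^{\omega}+\QFAC^{0,1}+\neg\NIN$.  All nine models satisfy $\B+\Z_{2}+\IND$, and all except the two for part (a) satisfy $\Z_{2}^{\omega}$.  This proves Theorem \ref{main}.\qed

\smallskip

Moreover, neither $\HBT$ nor $\BNC+\HBU$ implies $\PHP$, by Theorems \ref{cuf}(b) and \ref{nonnull}.  Hence, once \eqref{new1} and \eqref{new2} are added, no further arrow can leave the top two rows of \cite[Figure 1]{samtar}.

\subsection{Future research}
We mention two questions that the above leaves open.

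\smallskip

First of all, Theorem \ref{main} does not cover conjunctions or conclusions involving $\PHP$.  For instance, we do not know whether $\BNC+\cocode$ implies $\PHP$.

\smallskip

Secondly, Corollary \ref{four} shows that $\QFAC^{1,1}$ identifies some of our principles.  Which of the remaining separations persist over $\Z_{2}^{\omega}+\QFAC^{1,1}$?

\subsection{A graphical overview}
Figure \ref{fig} summarises Theorem \ref{main}.  The solid arrows hold over $\B$, while the dashed arrows hold over $\B+(\Su^{2})$ but not over $\B+\Z_{2}+\IND$.
Together with $[\BNC+\HBT]\di\ENC$, the arrows generate all implications between conjunctions.

\begin{figure}[ht]
\begin{tikzpicture}[>=stealth]
\node (boot) at (3,4.4) {$\BOOT$};
\node (op) at (0,3) {$\open$};
\node (enc) at (6,3) {$\ENC$};
\node (hbt) at (3,1.4) {$\HBT$};
\node (bnc) at (6,1.4) {$\BNC$};
\node (co) at (0,0) {$\cocode$};
\node (hbu) at (3,0) {$\HBU$};
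\node (bct) at (6,0) {$\BCT$};
\draw[->] (boot) -- (op);
\draw[->] (boot) -- (enc);
\draw[->] (enc) -- (hbt);
\draw[->] (enc) -- (bnc);
\draw[->] (op) -- (co);
\draw[->] (hbt) -- (co);
\draw[->] (hbt) -- (hbu);
\draw[->] (bnc) -- (bct);
\draw[->] (op) to[bend left=22] (bct);
\draw[->,dashed] (co) -- (hbu);
\draw[->,dashed] (hbu) -- (bct);
\end{tikzpicture}
\caption{The implications among the eight principles}
\label{fig}
\end{figure}

\end{document}
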